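# The skew morphisms of all finite cyclic groups: a closed formula and an enumeration

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the skew morphisms of $\mathbb Z/n$ for every $n$, without recursion. All of them are given by one formula involving $p$-adic logarithms. We obtain an irredundant list and an explicit formula for their number. We also answer three questions of Bachratý and Hagara.

## 1. Introduction

A *skew morphism* [13] of $\mathbb Z/n$ is a permutation $\varphi$ fixing $0$ such that
$$\varphi(x+y)=\varphi(x)+\varphi^{\pi(x)}(y)$$
for some *power function* $\pi:\mathbb Z/n\to\mathbb Z/m$, where $m=\operatorname{ord}\varphi$. The *derived* skew morphism $\varphi'$ of $\mathbb Z/m$ is defined by $\varphi^i(1+y)=\varphi^i(1)+\varphi^{\varphi'(i)}(y)$. It satisfies $\pi(x)=(\varphi')^x(1)$; see [2, 15]. The *complexity* of $\varphi$ is the number of derivations needed to reach an identity permutation.

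### Previous results

The best result for general $n$ is due to Bachratý and Hagara [2]. They show that a proper skew morphism (one that is not an automorphism) is determined by $\varphi(1)$ and two smaller skew morphisms, and they give a test for which triples occur. They note that this recursion gives no evident counting formula, and they ask for an alternative characterisation.

Explicit results were known in special cases.

* Kovács and Nedela proved a decomposition theorem under coprimality hypotheses [15], and classified and counted the skew morphisms for odd prime powers $n$ [16].
* Bachratý and Jajcay [3] classified those of complexity at most $2$. These are all the skew morphisms exactly when $32\nmid n$ and the odd part of $n$ is square-free [1, 10].
* Conder and Tucker [5] treated those arising from regular Cayley maps.
* Du and Hu [7] classified the skew product groups of cyclic $2$-groups. Exact products of two cyclic $p$-groups with marked generators are classified in [4, 9, 11].
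* Hu [8] treated skew-type four on cyclic $2$-groups. That paper, from September 2026, records the general problem as open.

### New results

Let $\mathbb Z_p$ be the $p$-adic integers, with valuation $v=v_p$. Write $x\sim y$ if $v(x)=v(y)$. Put $p^*=p$ for odd $p$, and $2^*=4$. Every unit $s\in\mathbb Z_p$ factors uniquely as $s=\omega(s)s^\circ$, where $\omega(s)$ is a root of unity and $s^\circ\in1+p^*\mathbb Z_p$. Let $\ell(s)$ be the order of $\omega(s)$, which is the order of $s$ modulo $p^*$, and put $\log s=\log s^\circ$. For units $s,t$ that are not roots of unity, set
$$U=\frac{(s-1)(t-1)}{\log s},\qquad V=\frac{(s-1)(t-1)}{\log t}.$$

Given a family of such pairs $(s_p,t_p)_{p\mid n}$, put $L=\operatorname{lcm}_p\ell(s_p)$ and $M=\operatorname{lcm}_p\ell(t_p)$. Call the family *admissible* for $n$ if $L\mid n$ and
$$U_p\in L\mathbb Z_p,\qquad V_p\in M\mathbb Z_p \tag{1.1}$$
for all $p\mid n$.

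**Theorem A (classification).** *Let $n=\prod p^{e_p}$. For every admissible family, the congruences*
$$\varphi(x)\equiv x+\frac{\log\bigl(1+(t_p-1)(1-s_p^{-x})\bigr)}{\log s_p}\pmod{p^{e_p}}\qquad(p\mid n)$$
*define a skew morphism of $\mathbb Z/n$. Every skew morphism of $\mathbb Z/n$ arises in this way.*

Proposition 2.1 gives the order, power function and derived skew morphism explicitly. Section 5 gives irredundant parameters.

To state the count, let $\phi$ be Euler's function. For divisors $d,d'$ of $n$ and $p^e\parallel n$, put $\delta=v_p(d)$, $\varepsilon=v_p(d')$ and
$$X_p=\gcd(d,p-1)-1,\qquad Y_p=\#\{\mu\in\mathbb F_p^\times\setminus\{1\}:\ \gcd(\operatorname{ord}\mu,n)\mid d'\}.$$
Define the following weights, each equal to $0$ in all cases not listed. The symbol $[\varepsilon=1]$ is $1$ if $\varepsilon=1$ and $0$ otherwise.
$$w_p^{\rm I}=\begin{cases}\phi(p^{e-\delta})&\delta\ge1,\ \varepsilon=e,\\ \phi(p^{e-\delta})\,\phi(p^{e-\delta-\varepsilon})&\delta,\varepsilon\ge1,\ \delta+\varepsilon<e,\ (p,\delta)\ne(2,1),\\ \frac13(2^{2e-4-\varepsilon}-2^\varepsilon)+[\varepsilon=1]\,2^{2e-5}&p=2,\ \delta=1,\ 1\le\varepsilon\le e-2,\end{cases}$$
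$$w_p^{\rm II}=\begin{cases}p^{e-1}&\delta=0,\ \varepsilon=e,\\ \frac{p-1}{p+1}(p^{2e-2-\varepsilon}-p^\varepsilon)&\delta=0,\ \varepsilon<e,\end{cases}$$
$$w_p^{\rm III}=(p-1)p^{2(e-\delta-1)}\qquad(\delta<e,\ \varepsilon=0).$$

**Theorem B (enumeration).** *The number of skew morphisms of $\mathbb Z/n$ is*
$$\sum_{d\mid n}\ \sum_{d'\mid n}\ \prod_{p\mid n}\bigl(w_p^{\rm I}+Y_pw_p^{\rm II}+X_pw_p^{\rm III}\bigr).$$

For odd prime powers this sums to $(p-1)(p^{2e-1}-p^{2e-2}+2)/(p+1)$, as in [16]. For $n=2^e$ with $e\ge3$ it gives $(7\cdot4^{e-2}+8)/6$. I recall this last expression from work of Bachratý and claim no priority for it.

The next theorem answers three questions left open in [2].

**Theorem C.**

(a) *For $n\ge2$, the largest complexity of a skew morphism of $\mathbb Z/n$ is $\max_{p^e\parallel n}c_p$. Here $c_2=\lfloor2e/3\rfloor$. For odd $p$, $c_p=2e-1$ if $\gcd(p-1,n)=1$, and $c_p=2e$ otherwise. In particular, all complexities are at most $3$ if and only if $64\nmid n$, the odd part of $n$ is cube-free, and $\gcd(p-1,n)=1$ for every odd prime $p$ with $p^2\mid n$.*

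(b) *Every skew morphism of a finite cyclic group equals $\varphi'$ for infinitely many $\varphi$.*

(c) *The number of proper skew morphisms of $\mathbb Z/n$ of order $m$ is bounded independently of $n$ if and only if $m$ is $1$ or a prime.*

The reduction to Sylow subgroups follows the strategy used by Jones [14] for regular embeddings of $K_{n,n}$. The geometric-sum coordinates $[x]_s$ used below appear in [16].

## 2. Construction

Put $[x]_s=(s^x-1)/(s-1)$, with $[x]_1=x$. If $s\in1+p^*\mathbb Z_p$, then $\log s\sim s-1$ and $x\mapsto[x]_s$ is an isometry of $\mathbb Z_p$ onto itself. For $z,z'\in1+p\mathbb Z_p$, expanding the geometric sums gives
$$[y]_{z'}-[y]_z\equiv\tbinom y2(z'-z)\pmod{p(z'-z)}.\tag{2.1}$$

Call $(s,t)$ a *$p$-pair* if $s,t$ are units of $\mathbb Z_p$, not roots of unity, with $U\in\ell(s)\mathbb Z_p$ and $V\in\ell(t)\mathbb Z_p$. Then $(s-1)(t-1)\in p^*\mathbb Z_p$. For a $2$-pair, $U$ is even: either $\ell(s)=2$ or $U\sim t-1$. Likewise $V$ is even. In particular $v(s-1)+v(t-1)\ge3$ when $p=2$.

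For a $p$-pair and $x\in\mathbb Z$, put $R(x)=1+(t-1)(1-s^{-x})$ and
$$F(x)=F_{s,t}(x)=x+\frac{\log R(x)}{\log s},\qquad K(x)=1-\frac{\log R(x)}{\log t}.$$
Then $F(x)-x\in U\mathbb Z_p$ and $K(x)-1\in V\mathbb Z_p$, and
$$F(1)-1\sim U,\qquad K(1)-1\sim V.\tag{2.2}$$
Moreover
$$[F(x)]_s=t[x]_s\ \text{ if }s\equiv1\ (\mathrm{mod}\ p),\qquad [K(x)]_{1/t}=s^{-x}\ \text{ if }t\equiv1\ (\mathrm{mod}\ p).\tag{2.3}$$
These two identities restate $s^{F(x)-x}=R(x)$ and $t^{1-K(x)}=R(x)$.

A *system* is a family $(s_p,t_p)$ indexed by all primes, with $L,M$ finite and (1.1) true for all $p$. An admissible family extends to a system by setting $s_p=t_p=1+p^*LM$ for $p\nmid n$. We regard $s=(s_p)$ and $t=(t_p)$ as units of $\widehat{\mathbb Z}=\prod_p\mathbb Z_p$. The *dual* $(t^{-1},s^{-1})$ is also a system.

For $x,i\in\widehat{\mathbb Z}$, put $R_p=1+(t_p^i-1)(1-s_p^{-x})$. Let $F_i(x),K_i(x)\in\widehat{\mathbb Z}$ have $p$-components
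$$x_p+\frac{\log R_p}{\log s_p},\qquad i_p-\frac{\log R_p}{\log t_p}$$
respectively. Finally put $\theta(s_p)=v(\log s_p)-v(s_p-1)\ge0$ and
$$\Omega(N)=\operatorname{lcm}_{p^g\parallel N,\ g\ge1}\bigl(\text{order of }t_p\text{ modulo }p^{\,g+\theta(s_p)}\bigr).$$

**Proposition 2.1.** *Fix a system. If $L\mid N$, then $F_1$ induces a permutation of $\mathbb Z/N$. Whenever $F_1$ induces a permutation $\varphi$ of $\mathbb Z/N$, it is a skew morphism of order $\Omega(N)$ with power function $K_1$, and $\varphi'$ is induced by the dual system.*

*Proof.* By (1.1), $F_i(x)-x\in L\widehat{\mathbb Z}$ and $i-K_i(x)\in M\widehat{\mathbb Z}$. These exponents kill every $\omega(s_p)$ and every $\omega(t_p)$ respectively. Hence
$$s_p^{F_i(x)-x}=R_p=t_p^{\,i-K_i(x)}.$$
For the affine maps $a:z\mapsto sz+1$ and $b:z\mapsto tz$ of $\widehat{\mathbb Z}$, this says
$$b^ia^x=a^{F_i(x)}b^{K_i(x)}.\tag{2.4}$$
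The value $a^yb^k(0)=[y]_s$ determines $y$, because every $\log s_p$ is nonzero. So (2.4) gives $F_0=\mathrm{id}$, $F_iF_j=F_{i+j}$ and
$$F_i(x+y)=F_i(x)+F_{K_i(x)}(y).\tag{2.5}$$

If $L\mid N$, then $1-s_p^{-Ny}\in N(\log s_p)\mathbb Z_p$, so every $F_i$ maps $N\widehat{\mathbb Z}$ into itself. By (2.5), the $F_i$ induce permutations of $\mathbb Z/N$.

If $F_1$ induces $\varphi$, then by continuity $F_i$ induces $\varphi^i$ for all $i\in\widehat{\mathbb Z}$. By (2.5), $\varphi$ is a skew morphism with power function $K_1$, and $\varphi'(i)=K_i(1)$. The formula for $K_i(1)$ is the formula for $F_1(i)$ in the dual system. Finally, $\varphi^i=\mathrm{id}$ if and only if $(t_p^i-1)(s_p-1)\in N(\log s_p)\mathbb Z_p$ for all $p\mid N$, that is, $\Omega(N)\mid i$. ∎

This proves the first half of Theorem A.

A $p$-pair with $s\equiv t\equiv1\pmod p$ is admissible for $p^e$, and gives a skew morphism $\psi$ of $p$-power order. By (2.4),
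$$\Gamma(s,t)=\{a^xb^i:x,i\in\mathbb Z_p\}$$
is a group of affine maps of $\mathbb Z_p$. Its action on the cosets of $\{b^i\}$, reduced modulo $p^e$, maps it continuously onto $\langle x\mapsto x+1,\ \psi\rangle$.

## 3. Lemmas on $p$-groups

To a skew morphism $\varphi$ of $\mathbb Z/n$ attach the permutations $a:x\mapsto x+1$ and $b=\varphi$. They satisfy
$$ba^x=a^{\varphi(x)}b^{\pi(x)}.\tag{3.1}$$
So the *group of $\varphi$* is $G=AB$, where $A=\langle a\rangle$, $B=\langle b\rangle$, $A\cap B=1$, and $B$ is core-free. Conversely, such a factorisation gives a skew morphism through the action on $G/B$.

We use these standard facts about finite groups.

* If $G=AB$ with $A,B$ cyclic, then $G'$ is abelian (Itô) and $G$ is supersolvable (Huppert). For every set $\Sigma$ of primes, $A_\Sigma B_\Sigma$ is a Hall $\Sigma$-subgroup. In a supersolvable group, the Hall subgroup for the primes above any given bound is normal. See [12, Chapter VI].
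* A $p$-group $X$ is *powerful* if $X'\le X^{p^*}$. A powerful $p$-group generated by $a,b$ equals $\langle a\rangle\langle b\rangle$ [6, Corollary 2.8].
* A $p'$-group of automorphisms of a $p$-group $P$ acts faithfully on $P/\Phi(P)$. For such an automorphism $\alpha$, we have $P=[P,\alpha]C_P(\alpha)$, and the two factors meet trivially if $[P,\alpha]$ is abelian [17, Chapter 8].

**Lemma 3.1.** *Let $D$ be a finite abelian $p$-group and $\rho_0$ an automorphism of $p$-power order. Put $\rho=\rho_0$ for odd $p$, and $\rho=\rho_0^2$ for $p=2$. If $g\in D$ and every element of $D$ has the form $(1+\rho+\dots+\rho^{i-1})g$, then $D=\langle g\rangle$.*

*Proof.* Suppose $D$ is not cyclic. Then it has a $\rho_0$-invariant quotient $\mathbb F_p^2$, on which $(\rho_0-1)^2=0$. On this quotient $1+\rho+\dots+\rho^{p-1}=(\rho-1)^{p-1}=0$. So the given elements have at most $p$ distinct images, a contradiction. Thus $D$ is cyclic, and all the given elements are multiples of $g$. ∎

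In the next two lemmas, $h,k>1$ are integers congruent to $1$ modulo $p$, and at least one of them is congruent to $1$ modulo $p^*$.

**Lemma 3.2.** *If a finite $p$-group $X$ is generated by $a,b$ with $ba=a^hb^k$, then $X=\langle a\rangle\langle b\rangle$.*

*Proof.* We have $a^{-1}ba=a^{h-1}b^k$. For odd $p$ this shows that $X$ is powerful.

Let $p=2$. Replacing $(a,b,h,k)$ by $(b^{-1},a^{-1},k,h)$ if necessary, assume $h\equiv1\pmod4$. The subgroup $Y=\langle a^2,b\rangle$ is normal, so $X=\langle a\rangle Y$.

Put $N=Y^4[Y',Y](Y')^2$. In $Y/N$, squares are central and fourth powers are trivial. The element $c=a^{h-1}$ is a square in $Y$, so
$$a^{-2}ba^2=c(cb^k)^k\equiv c^{k+1}b^{k^2}\equiv b\pmod N.$$
Hence $Y'\le N$. In $\bar Y=Y/Y^4$ we get $\bar Y'=[\bar Y',\bar Y](\bar Y')^2$, which forces $\bar Y'=1$. So $Y$ is powerful and $Y=\langle a^2\rangle\langle b\rangle$. ∎

**Lemma 3.3.** *There is a $p$-pair with $s\equiv t\equiv1\pmod p$, $F(1)=h$ and $K(1)=k$ that has the following property. In every finite $p$-group generated by $a,b$ with $ba=a^hb^k$, we have $ba^x\in a^{F(x)}\langle b\rangle$ for all $x\in\mathbb Z$.*

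*Proof.* The maps $z\mapsto[h]_z$ and $z\mapsto[k]_z$ preserve $1+p\mathbb Z_p$ and do not increase distances. By (2.1), one of them is a strict contraction. The contraction principle gives $s,t\in1+p\mathbb Z_p$ with
$$t=[h]_s,\qquad s^{-1}=[k]_{1/t}.$$
These equations imply $s^{h-1}=R(1)=t^{1-k}$.

If one of $s,t$ is a root of unity, then both are, so $s,t\in\{\pm1\}$. But $s=1$ gives $t=h$, while $s=-1$ (possible only for $p=2$) gives $t=1$ and $s^{-1}=k$. Both are impossible.

Now $R(1)=s^{h-1}\in1+p^*\mathbb Z_p$, and
$$(s-1)(t-1)\sim\log R(1)=(h-1)\log s=(1-k)\log t.$$
So $(s,t)$ is a $p$-pair with $F(1)=h$ and $K(1)=k$.

Let $a$ have order $p^e$, and put $r=e+v(\log s)$. The maps $\bar a:z\mapsto sz+1$ and $\bar b:z\mapsto tz$ of $\mathbb Z/p^r$ generate a $p$-group and satisfy $\bar b\bar a=\bar a^h\bar b^k$. Apply Lemma 3.2 to the group generated by $(a,\bar a)$ and $(b,\bar b)$. For each $x$ it gives $y,i$ with
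$$ba^x=a^yb^i\quad\text{and}\quad\bar b\bar a^x=\bar a^y\bar b^i.$$
Evaluating the second equation at $0$ and using (2.3) gives $[y]_s\equiv[F(x)]_s\pmod{p^r}$. Hence $s^{y-F(x)}\equiv1\pmod{p^r}$, and $y\equiv F(x)\pmod{p^e}$. ∎

The case $p=2$, $h\equiv k\equiv3\pmod4$ needs a different argument.

**Lemma 3.4.** *Let $e\ge2$. The skew morphisms $\psi$ of $\mathbb Z/2^e$ of $2$-power order with $\psi(1)\equiv3\pmod4$ correspond bijectively to the pairs $(\gamma,\tau)$ of odd residues modulo $2^{e-1}$ for which*
$$\tau-1-2\gamma\equiv\gamma^2(\tau+1)[j]_{\tau^2}\pmod{2^{e-1}}\tag{3.2}$$
*has a solution $j$. If $\psi$ has order $2^f$, then $\tau+1$ has additive order $2^{f-1}$, the solution $j$ is unique modulo $2^{f-1}$, and $1-\pi(1)\equiv j(\psi(1)-1)\pmod{2^f}$. Every such $\psi$ equals $F_{s,t}\bmod2^e$ for some $2$-pair with $U\sim2$.*

*Proof.* Let $P=AB$ be the group of $\psi$, with $ba=a^hb^k$. Then $f\ge1$. The maximal subgroups containing $A$ and $B$ are $A\langle b^2\rangle$ and $\langle a^2\rangle B$. In particular $k$ is odd.

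Choose $j\ge0$ with $j(h-1)\equiv1-k\pmod{2^f}$, and put $g=a^2b^{-2j}$. In $P/P'$ we have $g^{(h-1)/2}=1$. Since $(h-1)/2$ is odd, $g\in P'$. Therefore $P'B=\langle a^2\rangle B$.

*Step 1: $P'$ is cyclic.* Write the abelian group $P'$ additively. Conjugation by $a$ and $b$ gives commuting operators $\alpha,\beta$ on it. The element $c=bab^{-1}a^{-1}$ generates $P'$ as a $\mathbb Z[\alpha,\beta]$-module. From $bgb^{-1}=(ca)^2b^{-2j}$ we get
$$(\beta-1)g=(1+\alpha)c.\tag{3.3}$$
Write $g=\xi c$ with $\xi\in\mathbb Z[\alpha,\beta]$. Then $1+\alpha=\xi(\beta-1)$ on all of $P'$. So $a$ inverts $P'\cap B$, which is therefore normal in $P$, and hence trivial.

Every element of $P'$ lies in some coset $a^{2i}B=(gb^{2j})^iB$, so it equals $(1+\beta^{2j}+\dots+\beta^{2j(i-1)})g$. By Lemma 3.1, $P'=\langle g\rangle$. It has order $2^{e-1}$, and $g$ is the only element of $P'\cap a^2B$.

*Step 2: invariants.* There are unique odd residues $\gamma,\sigma,\tau$ modulo $2^{e-1}$ such that, in multiplicative notation,
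$$bab^{-1}a^{-1}=g^\gamma,\quad aga^{-1}=g^\sigma,\quad bgb^{-1}=g^\tau,\quad a^2=gb^{2j},\quad g^{2^{e-1}}=b^{2^f}=1.$$
These relations define a group of order at most $2^{e+f}$, so they present $P$.

We have $b^iab^{-i}=g^{\gamma[i]_\tau}a$. Equation (3.3), and the fact that $a$ commutes with $gb^{2j}$, give
$$\tau-1\equiv\gamma(\sigma+1),\qquad\sigma-1\equiv\gamma[2j]_\tau\pmod{2^{e-1}}.$$
Since $[2j]_\tau=(\tau+1)[j]_{\tau^2}$, these imply (3.2).

As $B$ is core-free, $b^i=1$ if and only if $[i]_\tau\equiv0\pmod{2^{e-1}}$. So $\tau+1$ has additive order $2^{f-1}$, and (3.2) determines $j$ modulo $2^{f-1}$. Thus $(\gamma,\tau)$ determines $\sigma$, $f$, $j$ and hence $\psi$.

*Step 3: realisation.* Let $(\gamma,\tau)$ be any pair for which (3.2) is solvable. Lift $\tau$ to an integer $t>1$ with $v(t+1)\le e-1$. Lift $\gamma$ to an integer greater than $t$, and put $s=(t-1)/\gamma-1$. This is a $2$-adic unit other than $\pm1$.

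By (3.2), $t+1$ divides $s-1=(t-1-2\gamma)/\gamma$ in $\mathbb Z_2$. So $s-1=\gamma[2j']_t$ for some $j'\in\mathbb Z_2$. Multiplying by $s+1$ gives $s^2=t^{2j'}$. Therefore
$$(s-1)(t-1)=\gamma(s^2-1)\sim2\log s=2j'\log t.$$
So $(s,t)$ is a $2$-pair with $U\sim2$, and $F(1)\equiv3\pmod4$.

In $\Gamma(s,t)$, the element $g=a^2b^{-2j'}$ is translation by $s+1$. It satisfies $bab^{-1}a^{-1}=g^\gamma$ and $bgb^{-1}=g^t$. Its image in the group $P$ of $F\bmod2^e$ lies in $P'\cap a^2B$. Hence $F\bmod2^e$ has the invariants $(\gamma,\tau)$. ∎

## 4. Proof of Theorem A

Let $\varphi$ be a skew morphism of $\mathbb Z/n$ of order $m$, with group $G=AB$. We construct an admissible family for it.

### 4.1 The Sylow subgroups

Let $p$ divide $|G|$. Write $a_p$ for the $p$-part of $a$, and $a_{<p}$ for its part at the primes below $p$; do the same for $b$. Put $P=A_pB_p$ and $H=A_{<p}B_{<p}$. Then $P$ is normal in the Hall subgroup $PH$, which has a normal complement in $G$.

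Let $\alpha,\beta$ be the automorphisms of $P$ induced by $a_{<p},b_{<p}$. They fix $a_p$ and $b_p$ respectively. By supersolvability and Maschke's theorem, $H$ acts diagonalisably on $P/\Phi(P)$. Hence $\alpha$ and $\beta$ commute. There is an epimorphism
$$G\to\bar G=P\rtimes\langle\alpha,\beta\rangle,\qquad a\mapsto\bar a=a_p\alpha,\quad b\mapsto\bar b=b_p\beta.$$
Let $\chi_p:G\to\mathbb F_p^\times$ be the determinant of the resulting action on $P/\Phi(P)$. For $p=2$ we have $\alpha=\beta=1$.

**Lemma 4.1.** *If $\alpha\ne1$, then $C_P(\alpha)=A_p$ and $P=D\rtimes A_p$, where $D=[P,\alpha]$. If $b_p=ga_p^j$ with $g\in D$, then $D=\langle g\rangle$. The symmetric statements hold if $\beta\neq1$. At least one of $\alpha,\beta$ is trivial.*

*Proof.* The group $D\le G'$ is abelian, so $P=D\rtimes C$ with $C=C_P(\alpha)$. Since $P$ is $2$-generated and $D\not\le\Phi(P)$, the group $C\cong P/D$ is cyclic. Now $C=A_p(C\cap B_p)$ with trivially intersecting factors, so $C=A_p$ or $A_p=1$. In the latter case $P$ is cyclic, $D=P$, and again $C=A_p$.

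Since $P=B_pA_p$, the $D$-components of the powers of $ga_p^j$ exhaust $D$. Lemma 3.1 gives $D=\langle g\rangle$. The argument for $\beta$ is the same.

Suppose both $\alpha$ and $\beta$ are nontrivial. Then $B_p=C_P(\beta)$ is $\alpha$-invariant and meets $C_P(\alpha)=A_p$ trivially. So $B_p=[B_p,\alpha]\le D$, and comparing orders gives $B_p=D\ne1$. This subgroup is normal in $PH$ and lies in $(PH)'$. For each prime $q>p$, the group $PH$ acts on $A_qB_q$ through an abelian group, so $B_p$ centralises $A_qB_q$. Thus $B_p$ is normal in $G$, a contradiction. ∎

### 4.2 The formula at one prime

Let $p^e\parallel n$ with $e\ge1$. We find a $p$-pair with $\varphi(x)\equiv F(x)\pmod{p^e}$ for all $x$.

**Case I: $\alpha=\beta=1$.** Here $\bar G=P$. Choose integers $h,k>1$ with $h\equiv\varphi(1)\pmod n$ and $k\equiv\pi(1)\pmod m$. Factoring out a maximal subgroup of $P$ containing $B_p$ shows that $h\equiv1\pmod p$. Similarly $k\equiv1\pmod p$ if $p\mid m$, and otherwise we can choose $k$ with this property. For $p=2$ we also choose $h\equiv1\pmod4$ if $4\nmid n$, and $k\equiv1\pmod4$ if $4\nmid m$.

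If Lemma 3.3 applies, then together with (3.1) it gives the required pair.

Otherwise $p=2$, both $n$ and $m$ are divisible by $4$, and $h\equiv k\equiv3\pmod4$. Let $q$ be an odd prime whose automorphism $\beta_q$ is nontrivial. By Lemma 4.1, $\chi_q(a)=1$ and $\chi_q(b)$ has the same order as $\beta_q$. Applying $\chi_q$ to $ba=a^hb^k$ shows that this order divides $k-1$, so it is not divisible by $4$.

Hence $b_2^2$ centralises $A_qB_q$ for every odd $q$. If the involution of $B_2$ were central in $P$, it would be central in $G$. So $B_2$ is core-free in $P$, and Lemma 3.4 gives the required pair.

In both subcases,
$$U\in(h-1)\mathbb Z_p,\qquad V\in(k-1)\mathbb Z_p.\tag{4.1}$$

**Case II: $\beta\ne1$.** Write $a_p=gb_p^j$ with $j>0$. Then $\bar G=\langle g\rangle\rtimes\langle\bar b\rangle$, and $g$ has order $p^e$. Let $\bar b$ act on $\langle g\rangle$ as the power $t$, where $t\in\mathbb Z_p^\times$ is chosen not to be a root of unity. Then $b_p$ acts as $t^\circ$ and $\beta$ acts as $\omega(t)\ne1$.

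Put $s=(t^\circ)^j$. This gives a $p$-pair with $U\sim1$ and $V\sim j$. The group $\bar G$ acts on $\mathbb Z/p^e$ by $\bar a:z\mapsto sz+1$ and $\bar b:z\mapsto tz$. Evaluating (3.1) at $0$ gives $[\varphi(x)]_s\equiv t[x]_s$. By (2.3), $\varphi(x)\equiv F(x)\pmod{p^e}$.

In this case $\chi_p(a)=1$ and $\chi_p(b)$ has order $\ell(t)$.

**Case III: $\alpha\ne1$.** Write $b_p=ga_p^j$ with $j>0$. Then $\bar G=\langle g\rangle\rtimes\langle\bar a\rangle$, and $g$ has order $p^f=|B_p|$. Let $\bar a$ act on $\langle g\rangle$ as the power $s$, chosen not to be a root of unity, and put $t=(s^\circ)^j$. This gives a $p$-pair with $U\sim j$ and $V\sim1$.

There is a homomorphism $\bar G\to\mathbb Z/p^e$ with $\bar a\mapsto1$ and $\bar b\mapsto j$. It shows that
$$p^fj\equiv0,\qquad\varphi(x)\equiv x+j(1-\pi(x))\pmod{p^e}.$$
The group $\bar G$ also acts on $\mathbb Z/p^f$ by $\bar a:z\mapsto sz$ and $\bar b:z\mapsto tz+1$. Evaluating the inverse of (3.1) at $0$ gives $[\pi(x)]_{1/t}\equiv s^{-x}$. By (2.3), $\pi(x)\equiv K(x)\pmod{p^f}$. Therefore $\varphi(x)\equiv x+j(1-K(x))=F(x)\pmod{p^e}$.

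In this case $\chi_p(b)=1$ and $\chi_p(a)$ has order $\ell(s)$.

### 4.3 Admissibility

If $n$ is even, the numbers $\ell(s_2),\ell(t_2)\le2$ impose no condition, because $U_2$ and $V_2$ are even.

Let $q$ be odd with $\ell=\ell(s_q)>1$. Then $q$ is in Case III, so $\chi_q(b)=1$ and $\chi_q(a)$ has order $\ell$. In particular $\ell\mid n$. Consider a prime $p\mid n$.

* If $p$ is in Case I, then $ba=a^hb^k$ gives $\ell\mid h-1$, and (4.1) applies.
* If $p$ is in Case II, then $a_p=gb_p^j$ with $g\in G'$. So $\chi_q(a_p)=1$ and $p\nmid\ell$.
* If $p$ is in Case III, then $\chi_q(a_p)^j=1$. So the $p$-part of $\ell$ divides $j\sim U_p$.

In each case $U_p\in\ell\mathbb Z_p$. Exchanging the roles of $a$ and $b$ gives $V_p\in\ell(t_q)\mathbb Z_p$. The family is admissible, and Theorem A is proved. ∎

## 5. Irredundant parameters and proof of Theorem B

Fix $p^e$. A *local map* is a function $\mathbb Z\to\mathbb Z/p^e$ of the form $F_{s,t}\bmod p^e$, where $(s,t)$ is a $p$-pair. It has two invariants:

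* $\delta=\min(v(U),e)$, which depends only on the map by (2.2);
* $\varepsilon$, the supremum of $v(V)$ over all pairs representing the map.

We list the local maps without repetition. There are three kinds of pairs, since $p\mid(s-1)(t-1)$.

### Kind I: $s\equiv t\equiv1\pmod p$

This includes all $2$-pairs. The map is a skew morphism of $\mathbb Z/p^e$, of order $p^f$ say. It determines $h=F(1)\bmod p^e$ and $k=K(1)\bmod p^f$.

If $k\not\equiv1\pmod{p^f}$, then $v(V)=v(k-1)<f$ for every representing pair of this kind. If $k\equiv1\pmod{p^f}$, the map is $x\mapsto hx$. Lemma 3.3 with $k=1+p^N$, for large $N$, then represents it by pairs of this kind with $v(V)=N$. So $\varepsilon=\infty$.

For $p^e=2$ the only map is the identity. Assume $p^e>2$.

*Suppose $h\equiv1\pmod{p^*}$.* Then $t\equiv1\pmod{p^*}$: for $p=2$, the alternative $t\equiv3\pmod4$ forces $s\equiv1\pmod4$ and $U\sim2$. Proposition 2.1 now gives $f=e-\delta$. By Lemma 3.3, the residues $h\bmod p^e$ and $k\bmod p^f$ determine the map, and all choices with $h\equiv1\pmod{p^*}$ and $k\equiv1\pmod p$ occur.

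For each such $\delta$, this gives $\phi(p^{e-\delta})$ maps with $\varepsilon=\infty$. It gives $\phi(p^{e-\delta})\phi(p^{e-\delta-\varepsilon})$ maps for each $\varepsilon$ with $1\le\varepsilon<e-\delta$.

*Suppose $p=2$ and $h\equiv3\pmod4$.* Then $\delta=1$, and the parameters are $(\gamma,\tau)$ from Lemma 3.4. There are $2^{e-2}$ automorphisms, with $\varepsilon=\infty$. For the other maps, $e\ge3$ and $\varepsilon=v(2j)<f$.

* If $\tau\equiv1\pmod4$, then $f=e-1$. Congruence (3.2) is solvable for every $\gamma$, and it forces $j$ to be odd. This gives $2^{2e-5}$ maps, all with $\varepsilon=1$.
* If $\tau\equiv3\pmod4$, then $f\le e-2$. For given $1\le\varepsilon<f$ there are $2^{f-2}$ choices of $\tau$ and $2^{f-\varepsilon-1}$ choices of $j\bmod2^{f-1}$. Congruence (3.2) becomes
$$\gamma\equiv\tfrac{\tau-1}2-\tfrac{\tau+1}2[j]_{\tau^2}\,\gamma^2\pmod{2^{e-2}}.$$
The right side is odd and is a strict contraction in $\gamma$. So there is one solution modulo $2^{e-2}$, and there are two modulo $2^{e-1}$. The total for given $\varepsilon$ is
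$$\sum_{f=\varepsilon+1}^{e-2}2^{2f-\varepsilon-2}=\tfrac13(2^{2e-4-\varepsilon}-2^\varepsilon).$$

### Kind II: $p$ odd, $s\equiv1$ and $t\not\equiv1\pmod p$

Here $\delta=0$ and $s=(t^\circ)^j$ with $j\sim V$. By (2.3), the map depends only on $s,t$ modulo $p^e$.

Conversely, it determines these residues. First, $F(x)\equiv tx\pmod p$. Next, suppose $(s+p^i\xi,\ t+p^i\eta)$ gives the same map, where $1\le i<e$. By (2.1) and (2.3),
$$\xi\tbinom{tx}2\equiv\eta x+t\xi\tbinom x2,\quad\text{that is,}\quad\tfrac12\xi t(t-1)x^2\equiv\eta x\pmod p.$$
Taking $x=1,2$ gives $\xi\equiv\eta\equiv0\pmod p$. The claim follows by induction on $i$.

So the parameters are $t\bmod p^e$ and $j\bmod p^f$, where $p^f$ is the order of $t^\circ$ modulo $p^e$. If $p^f\mid j$, then $v(V)$ can be made arbitrarily large. Otherwise $v(V)=v(j)<f$ is fixed.

For each residue $t\bmod p$, this gives $p^{e-1}$ maps with $\varepsilon=\infty$. For $0\le\varepsilon<e$ the number is
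$$\sum_{f=\varepsilon+1}^{e-1}\phi(p^f)\phi(p^{f-\varepsilon})=\tfrac{p-1}{p+1}(p^{2e-2-\varepsilon}-p^\varepsilon).$$

### Kind III: $p$ odd, $s\not\equiv1$ and $t\equiv1\pmod p$

Here $V\sim1$ and $t=(s^\circ)^j$ with $j\sim U$. We have
$$F(x)=x+j(1-K(x)),\qquad[K(x)]_{1/t}=s^{-x}.$$
If $p^e\mid j$, the map is the identity, which is already listed under Kind I.

Otherwise write $j=p^\delta u$ with $u$ a unit, and put $f=e-\delta$. The map depends only on $s,u$ modulo $p^f$. It determines $u(1-K(x))\bmod p^f$, and we show that this determines $s,u$ modulo $p^f$.

Modulo $p$ the function is $u(1-s^{-x})$, whose values at $x=1,2$ determine $s$ and $u$. Suppose $(s',u')$ gives the same map and agrees with $(s,u)$ modulo $p^i$, where $1\le i<f$. Then $t'\equiv t\pmod{p^i}$.

Take $x=p-1$. Then $K(x)\equiv K'(x)\equiv1\pmod p$, so equality of the maps gives $K(x)\equiv K'(x)\pmod{p^{i+1}}$. Since $p\mid\binom{K(x)}2$, (2.1) gives $s^{1-p}\equiv(s')^{1-p}\pmod{p^{i+1}}$. Hence $s'\equiv s$ and $t'\equiv t$ modulo $p^{i+1}$. Taking $x=1$ now gives $u'\equiv u\pmod{p^{i+1}}$, which completes the induction.

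For each residue $s\bmod p$ and each $\delta<e$, we obtain $\phi(p^f)p^{f-1}=(p-1)p^{2(e-\delta-1)}$ maps, with $\varepsilon=0$.

### Assembling the local maps

Kinds I and II are distinguished by $F(1)\bmod p$, and both satisfy $F(p^e)\equiv0\pmod{p^e}$. A nonidentity map of Kind III has $F(p^e)\not\equiv0\pmod{p^e}$, because $K(p^e)\equiv s^{-1}\not\equiv1\pmod p$. So only the identity has representatives of different kinds, and the values of $\varepsilon$ found above are correct.

In particular, a nonidentity local map determines $\lambda=s\bmod p$ and $\mu=t\bmod p$. For the identity put $\lambda=\mu=1$. In an admissible family, a pair representing the identity can always be replaced by one of Kind I with $v(V)$ large. As in §4.3, $\ell(s_2)$ and $\ell(t_2)$ impose no condition. Theorem A therefore takes the following irredundant form.

**Theorem 5.1.** *Reduction modulo the prime powers $p^{e_p}$ is a bijection from the skew morphisms of $\mathbb Z/n$ to the tuples of local maps listed above that satisfy*
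$$\operatorname{ord}\lambda_q\ \Big|\ \prod_{p\mid n}p^{\delta_p}\qquad\text{and}\qquad v_p(\operatorname{ord}\mu_q)\le\varepsilon_p\qquad\text{for all primes }p,q\mid n.$$

Every finite $\varepsilon_p$ is less than $e_p$, so we may encode $\infty$ as $e_p$. Put $d=\prod p^{\delta_p}$ and $d'=\prod p^{\varepsilon_p}$. The conditions become $\operatorname{ord}\lambda_q\mid d$ and $\gcd(\operatorname{ord}\mu_q,n)\mid d'$.

For fixed $d,d'$, the choices at different primes are independent. At $p$ there are $X_p$ permitted values $\lambda\ne1$ and $Y_p$ permitted values $\mu\ne1$. The three kinds contribute $w_p^{\rm I}$, $Y_pw_p^{\rm II}$ and $X_pw_p^{\rm III}$ maps. This proves Theorem B. ∎

**Example.** For $n=40$, the prime $5$ contributes $1+Y_5+4X_5$. The prime $2$ has two local maps with $\delta\ge2$ and $\varepsilon=\infty$, two with $\delta=1$ and $\varepsilon=\infty$, and two with $\delta=\varepsilon=1$. The total is $2\cdot16+2\cdot8+2\cdot6=60$.

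## 6. Proof of Theorem C

**(a)** Represent $\varphi$ by a system with $L\mid n$, and let $\Omega^*$ be the function $\Omega$ of the dual system. By Proposition 2.1, the successive derived skew morphisms act on groups of orders
$$n_0=n,\quad n_1=\Omega(n_0),\quad n_2=\Omega^*(n_1),\quad n_3=\Omega(n_2),\ \dots$$
The complexity is the *length* of this sequence, meaning the last index $i$ with $n_i>1$. Both $\Omega$ and $\Omega^*$ preserve least common multiples. So it suffices to study the sequences starting from $n_0=p^e\parallel n$.

By (1.1), $\Omega(L)=\Omega^*(M)=1$. The $p'$-part of $\Omega(p^g)$ divides $\ell(t_p)$, and that of $\Omega^*(p^g)$ divides $\ell(s_p)$. These parts therefore disappear at the next step.

For $g\ge1$, the exponent of $p$ in $\Omega(p^g)$ is
$$\max\bigl(0,\ g+\theta(s_p)-v(\log t_p)\bigr),$$
except that for $p=2$ a value $0$ may be replaced by $1$. The dual formula holds for $\Omega^*$. So two steps lower the exponent by $v(s_p-1)+v(t_p-1)$, unless it reaches $0$ (or at most $1$, for $p=2$) along the way.

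For odd $p$ the drop is at least $1$. Hence $n_{2e}$ divides $\ell(s_p)$, which divides $\gcd(p-1,n)$, and $n_{2e+1}=1$. The length is at most $c_p$.

For $p=2$ the drop is at least $3$. Since $U_2,V_2$ are even, $\Omega(2)=\Omega^*(2)=1$ and $\Omega(4)\le2$. This gives the bound for $e\le2$. For $e\ge3$ we have $n_2\le\max(2,2^{e-3})$, and induction gives length at most $\lfloor2e/3\rfloor$.

For sharpness, take $s_q=t_q=1+4n$ at the primes $q\ne p$ dividing $n$, and choose $(s_p,t_p)$ as follows.

* For odd $p$, the pair $(1+p,\,-1-p)$ gives $p^e,\ 2p^{e-1},\ p^{e-1},\dots,p,\ 2$, of length $2e-1$.
* If $\ell=\gcd(p-1,n)>1$, let $\zeta\in\mathbb Z_p$ have order $\ell$. The pair $(\zeta(1+p),\,1+p)$ gives $p^e,\ p^e,\ \ell p^{e-1},\ p^{e-1},\dots,p,\ \ell$, of length $2e$.
* For $p=2$, the pair $(-5,5)$ gives $2^e,2^{e-1},2^{e-3},\dots$ for $e\ge4$. It gives $8,4,2$ for $e=3$, and $4,2$ for $e=2$. The length is $\lfloor2e/3\rfloor$.

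All these families are admissible.

**(b)** Let $\rho$ be a skew morphism of $\mathbb Z/m$. By Theorem A it comes from an admissible family, which we write as $(t_p^{-1},s_p^{-1})_{p\mid m}$. Then the pairs $(s_p,t_p)$ satisfy (1.1), and $M\mid m$.

For $p^f\parallel m$, put $e_p=f+\theta(t_p)+v(U_p)$. Then $e_p>v_p(L)$ and $e_p+\theta(s_p)=f+v(\log t_p)$. So $t_p$ has order $\operatorname{lcm}(\ell(t_p),p^f)$ modulo $p^{e_p+\theta(s_p)}$.

Let $n=r\prod_{p\mid m}p^{e_p}$, where $r$ is any of the infinitely many positive integers coprime to $m$ for which $L\mid n$. For $p\mid r$ put $s_p=t_p=1+4n$. The resulting family is admissible for $n$. By Proposition 2.1, its skew morphism $\varphi$ has order $m$ and satisfies $\varphi'=\rho$.

**(c)** The case $m=1$ is trivial. For prime $m$, the bound $(m-1)(m-2)$ is proved in [2].

Let $m$ be composite, with least prime divisor $q$. Since $\phi(m)>q-1$, there is a unit $k\not\equiv1\pmod m$ with $k\equiv1\pmod q$. By (b), some skew morphism $\varphi$ of some $\mathbb Z/n$ has order $m$ and $\varphi'(i)=ki$. It is proper, and $\pi(x)=k^x\equiv1\pmod q$.

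Let $r$ be a product of $N$ distinct primes congruent to $1$ modulo $q$ and not dividing $n$. There are $q^N$ automorphisms $\kappa$ of $\mathbb Z/r$ with $\kappa^q=1$. Each satisfies $\kappa^{\pi(x)}=\kappa$, so $\varphi\times\kappa$ is a proper skew morphism of $\mathbb Z/nr$ of order $m$. Since $N$ is arbitrary, the number is unbounded. ∎

## References

1. M. Bachratý, *Quotients of skew morphisms of cyclic groups*, Ars Math. Contemp. (2024); arXiv:2203.11760.
2. M. Bachratý and M. Hagara, *Recursive characterisation of skew morphisms of finite cyclic groups*, arXiv preprint, June 2025.
3. M. Bachratý and R. Jajcay, *Classification of coset-preserving skew-morphisms of finite cyclic groups*, Australas. J. Combin. 67 (2017), 259–280.
4. Cai and K. Hu, *Regular dessins with underlying graphs $K_{2^e,2^f}$: the metacyclic case*, Discrete Math. 347 (2024), 113970.
5. M. Conder and T. Tucker, *Regular Cayley maps for cyclic groups*, Trans. Amer. Math. Soc. 366 (2014), 3585–3609.
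6. J. Dixon, M. du Sautoy, A. Mann and D. Segal, *Analytic Pro-$p$ Groups*, 2nd ed., Cambridge University Press, 1999.
7. S. Du and K. Hu, *Skew-morphisms of cyclic 2-groups*, J. Group Theory 22 (2019).
8. K. Hu, *Classification and enumeration of skew morphisms of skew-type four on cyclic 2-groups*, arXiv:2609.17199.
9. K. Hu, *Regular dessins on $K_{2^e,2^f}$: the nonmetacyclic case*, arXiv:2610.22620.
10. K. Hu, I. Kovács and Y. S. Kwon, *Classification of cyclic groups underlying only smooth skew morphisms*, arXiv:2302.03077.
11. K. Hu, R. Nedela and N.-E. Wang, *Complete regular dessins of odd prime power order*, Discrete Math. (2019); arXiv:1806.04369.
12. B. Huppert, *Endliche Gruppen I*, Springer, 1967.
13. R. Jajcay and J. Širáň, *Skew-morphisms of regular Cayley maps*, Discrete Math. 244 (2002), 167–179.
14. G. A. Jones, *Regular embeddings of complete bipartite graphs: classification and enumeration*, Proc. London Math. Soc. 101 (2010), 427–453.
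15. I. Kovács and R. Nedela, *Decomposition of skew-morphisms of cyclic groups*, Ars Math. Contemp. 4 (2011), 329–349.
16. I. Kovács and R. Nedela, *Skew-morphisms of cyclic $p$-groups*, J. Group Theory 20 (2017); arXiv:1511.07252.
17. H. Kurzweil and B. Stellmacher, *The Theory of Finite Groups: An Introduction*, Springer, 2004.
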